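\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{propr}[thm]{Property}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\Acal{\mathcal A}
\newcommand\Bcal{\mathcal B}
\newcommand\Dcal{\mathcal D}
\newcommand\Ecal{\mathcal E}
\newcommand\Hcal{\mathcal H}
\newcommand\Kcal{\mathcal K}
\newcommand\Mcal{\mathcal M}
\newcommand\Ncal{\mathcal N}
\newcommand\Rcal{\mathcal R}
\newcommand\dd{\mathrm d}
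\newcommand\eps{\varepsilon}
\newcommand\Ran{\RR_{\mathrm{an}}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Li}{Li}

\title{An o-minimal field without a Pfaffian closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Speissegger, primitives of definable functions can be adjoined to any o-minimal expansion of the real field without losing o-minimality. Fornasiero and Servi asked whether this remains possible over an arbitrary real closed field, after passing to an elementary extension.

We answer this question in the negative. We construct an o-minimal exponential field such that $e^{-x^2}$ has no primitive in any definably complete expansion of any elementary extension. The construction applies to every elementary function whose primitive is not an abelian integral of elementary functions. It also gives an o-minimal field over which the volume of semi-algebraic sets cannot be made definable.

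\bigskip
\noindent\textsc{R\'esum\'e.}
D'apr\`es un th\'eor\`eme de Speissegger, on peut adjoindre des primitives \`a toute expansion o-minimale du corps des r\'eels sans perdre l'o-minimalit\'e. Fornasiero et Servi ont demand\'e si cela reste possible sur un corps r\'eel clos quelconque, quitte \`a passer \`a une extension \'el\'ementaire.

Nous r\'epondons par la n\'egative, d\'ej\`a pour la fonction $e^{-x^2}$. La construction s'applique \`a toute fonction \'el\'ementaire dont la primitive n'est pas une int\'egrale ab\'elienne de fonctions \'el\'ementaires. Elle fournit aussi un corps o-minimal sur lequel le volume des ensembles semi-alg\'ebriques ne peut \^etre rendu d\'efinissable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the 1980s, \emph{o-minimal structures} have provided a common framework for semi-algebraic geometry and its analytic and exponential generalizations. Their basic topology and their differential calculus work in the same way over every real closed field; see \cite{vdD98}. Much less is known about their integral calculus.

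An expansion of an ordered field is \emph{o-minimal} if each definable subset of the line is a finite union of points and intervals. We then call it an \emph{o-minimal field}. It is \emph{definably complete} if each non-empty bounded definable subset of the line has a supremum. This second class is much larger: it contains all o-minimal fields and all expansions of $\RR$. Rolle's theorem and the mean value inequality hold in it for definable functions, with the usual proofs (cf.~\cite{Mil01}). Classical examples of o-minimal fields are the real field with restricted analytic functions $\Ran$ \cite{vdD86} and the real exponential field $\RR_{\exp}$ \cite{Wil96}.

\subsection{The problem of primitives}

A continuous definable function need not have a definable primitive. Over $\RR$ this is easily repaired. Wilkie \cite{Wil99} proved that the Pfaffian functions, which include the error function, generate an o-minimal structure. Speissegger \cite{Spe99} then showed that \emph{every} o-minimal expansion of $\RR$ has an o-minimal expansion, its \emph{Pfaffian closure}, which is closed under taking primitives.

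Over other fields, Fratarcangeli \cite{Fra08} and Fornasiero and Servi \cite{FS08} obtained relative versions of this theorem. In particular, if the primitives already exist in some definably complete Baire expansion, then adjoining them preserves o-minimality. Their existence was left open, and it is one of the problems which conclude \cite{FS08}.

\begin{prob*}[Fornasiero--Servi]
Let $\Mcal$ be an o-minimal field. Does some elementary extension of $\Mcal$ have an o-minimal expansion in which every continuous unary function definable in $\Mcal$ has a definable primitive?
\end{prob*}

As they point out, a positive answer would provide an integral in arbitrary o-minimal fields.

\subsection{An obstruction to integration}

We show that the answer is negative, and that it is so for a classical integrand.

\begin{thm}[\bf Non-existence of Pfaffian closures]\label{thm:gauss}
There is an o-minimal expansion $\Mcal$ of a model of $\Th(\RR_{\exp})$ with the following property. For all rational numbers $a<b$, no definably complete expansion of an elementary extension of $\Mcal$ defines a primitive of $e^{-x^2}$ on $[a,b]$.
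\end{thm}

Thus the error function, which can be adjoined to every o-minimal structure on the real field, cannot be adjoined to every o-minimal field.

To state the general result, let $f$ be an elementary function in the sense of Liouville. We say that its primitive is \emph{abelian} if, on some interval, it has the form $\int^{v(x)}\alpha$, where $\alpha$ is a closed rational $1$-form on an algebraic variety and $v$ is an arc with elementary coordinates (Definition~\ref{defn:abelian}). Elementary primitives are abelian, and so are the primitives of algebraic functions.

\begin{thm}\label{thm:general}
Let $f$ be a real-valued elementary function whose primitive is not abelian. There are an open interval $I$ in the domain of $f$ and an o-minimal expansion $\Mcal$ of a model of $\Th(\RR_{\exp})$ containing $\RR$ such that, for all rational numbers $a<b$ in $I$:
\begin{enumerate}
\item the natural extension of $f|_{[a,b]}$ is definable in $\Mcal$;
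\item no definably complete expansion of an elementary extension of $\Mcal$ defines a primitive of it.
\end{enumerate}
\end{thm}

\begin{rem}
The function $f|_{[a,b]}$ is definable in $(\RR,\exp|_{[0,1]},\sin|_{[0,1]})$, and $\Mcal$ expands an elementary extension of this structure. The \emph{natural extension} of $f|_{[a,b]}$ is the function given by the same formula.
\end{rem}

Over $\RR$, the volumes of the members of a semi-algebraic family are definable in $\RR_{\mathrm{an},\exp}$ by a theorem of Comte, Lion and Rolin \cite{CLR00}. The dilogarithm is such a volume, and our construction has the following consequence.

\begin{cor}\label{cor:volume}
There is an o-minimal field $\Mcal$ with the following property. Let $\Ncal$ be a definably complete expansion of an elementary extension of $\Mcal$, with underlying field $N$. Then there is no finitely additive map $\mu$ from the bounded semi-algebraic subsets of $N^3$ to $N_{\geq0}$ which gives each box the product of its side lengths, and such that $s\mapsto\mu(S_s)$ is definable in $\Ncal$ for every semi-algebraic family $(S_s)$ of bounded sets.
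\end{cor}

Several partial theories of integration exist over non-archimedean fields. Berarducci and Otero \cite{BO04} defined a real-valued measure, which disregards infinitesimals. Ma\v{r}\'ikov\'a and Shiota \cite{MS15} refined it to a measure with values in a semiring. Kaiser \cite{Kai18} built a full Lebesgue theory for semi-algebraic sets when the value group is archimedean, by embedding the field into a model of $\Th(\RR_{\mathrm{an},\exp})$. Corollary~\ref{cor:volume} shows that a volume of this kind cannot always be reconciled with a given o-minimal structure on the field.

Hrushovski and Peterzil \cite{HP07} were the first to find a sentence which holds in an o-minimal field but in no expansion of $\RR$. They used a structure of Lipshitz and Robinson \cite{LR06}, and further examples appear in \cite{CLR08}. The basic functions of those structures are power series which can be integrated term by term, so a different construction is needed here.

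Pairs of o-minimal structures on $\RR$ without a common o-minimal expansion were found by Rolin, Speissegger and Wilkie \cite{RSW03}, and by Le Gal \cite{LeG10} using generic functions. By Speissegger's theorem, no real structure can be incompatible in this way with a Pfaffian function.

\medskip

The structure of Theorem~\ref{thm:gauss} is easy to describe. Let $K$ be the field of real Puiseux series in an infinitesimal $t$, with standard part map $\st$. Let $F$ be a real primitive of $f(x)=e^{-x^2}$, and let $\gamma_1,\gamma_2,\gamma_3$ be generic $1$-periodic analytic functions. We adjoin to $K$ the $\gamma_i$ and the $1$-periodic function
\begin{equation}\label{eqn:intro}
W(x)=\sum_{i=1}^3F(\gamma_i(x))+t\,(x-\st x),
\end{equation}
all restricted to $[0,1]$, but we do not adjoin $F$. Since $\st$ is locally constant, $W'=\sum_i f(\gamma_i)\gamma_i'+t$. If $G$ were a definable primitive of $f$, then $W-\sum_iG(\gamma_i)$ would contradict Rolle's theorem.

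The work lies in proving o-minimality in spite of the term $\st x$. This takes three steps.
\begin{itemize}
\item We prove that the numbers $\sum_iF(\gamma_i(a))$, for real $a$, are independent at the level of derivations of $\RR$. The use of derivations compatible with analytic functions follows \cite{Wil08,Kir10,FK21}, and the Lie derivative argument comes from Ax \cite{Ax71}. Our genericity condition is close in spirit to that of \cite{LeG10}.
\item We deduce that, on any proper closed arc of the circle, the last term of \eqref{eqn:intro} can be removed by a semi-algebraic correction and an automorphism of $K$.
\item We pass from arcs to the circle. An existential formula evaluates $W$ at a bounded number of points, and these always miss one of finitely many fixed arcs. Gabrielov's theorem \cite{Gab96} then handles complements.
\end{itemize}

Section~\ref{sec:loops} contains the first step. The other two are carried out in Section~\ref{sec:structure}, where Theorem~\ref{thm:general} is proved. Section~\ref{sec:examples} treats the error function and the dilogarithm, which give Theorem~\ref{thm:gauss} and Corollary~\ref{cor:volume}. Section~\ref{sec:conclusions} discusses the scope of the results.

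\bigskip
\noindent{\it Conventions.}
\begin{enumerate}
\item ``Definable'' and ``existentially definable'' allow parameters. All structures carry the ordered field operations, which are omitted from the notation.
\item A restriction $h|_A$ used as a function symbol is extended by $0$ outside $A$.
\item The symbol $\dd$ always denotes the algebraic (K\"ahler) differential. The usual derivative of a function $h$ is written $h'$ or $\partial h$.
\end{enumerate}

\section{Elementary integrands and generic loops}\label{sec:loops}

In this section we attach a $2$-form $\eta$ to an elementary function. When $\eta\neq0$, we construct periodic functions with the independence property on which the whole construction rests.

\subsection{Preliminaries about differentials}

Let $k\subset E$ be fields of characteristic zero. We identify the $k$-derivations $D$ of $E$ with the linear forms $\langle D,\cdot\rangle$ on $\Omega_{E/k}$. The following facts are standard.

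\begin{propr}\label{propr:kahler}
Elements of $E$ are algebraically independent over $k$ if and only if their differentials are linearly independent. The linear relations among $\dd\xi_1,\dots,\dd\xi_n$ are spanned by the gradients at $\xi$ of the polynomials over $k$ which vanish at $\xi$.
\end{propr}

\begin{propr}\label{propr:lie}
For a $k$-derivation $D$, the Lie derivative $\Lie_D\beta=\dd\langle D,\beta\rangle+\iota_D\dd\beta$ is additive on $\Omega_{E/k}$, and $\Lie_D(a\beta)=(Da)\beta+a\Lie_D\beta$.
\end{propr}

The \emph{rank} of an element of $\bigwedge^2V$ is the least number of terms $v\wedge v'$ of which it is a sum.

\begin{propr}\label{propr:rank}
The rank is subadditive. If the sum of the subspaces $V_1,\dots,V_n\subset V$ is direct and $\eta_s\in\bigwedge^2V_s$, then the rank of $\sum_s\eta_s$ is the sum of the ranks of the $\eta_s$.
\end{propr}

\subsection{The two-form of an elementary function}\label{subsec:eta}

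Let $I\subset\RR$ be an open interval, and let $\Mer(I)$ be the fraction field of the ring of analytic functions $I\to\CC$. A subfield $L\subset\Mer(I)$ is \emph{elementary} if there is a chain
\[
\CC(x)=L_0\subset L_1\subset\dots\subset L_n=L,\qquad L_s=L_{s-1}(g_s),
\]
where each $g_s$ is analytic on $I$ and satisfies one of three conditions: it is algebraic over $L_{s-1}$, or $g_s=e^u$ for an analytic $u\in L_{s-1}$, or $e^{g_s}\in L_{s-1}$. An analytic function is \emph{elementary} if it lies in an elementary field.

On each compact subinterval of $I$, an elementary function is definable in $(\RR,\exp|_{[0,1]},\sin|_{[0,1]})$. This follows by induction along the chain. Indeed, the complex exponential is definable on bounded sets. Moreover, a continuous function whose graph lies, up to finitely many points, in a definable set with finite fibres is definable, by cell decomposition.

\begin{defn}\label{defn:abelian}
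The primitive of $f$ is \emph{abelian} if, on some subinterval of $I$, there are an elementary field $L$ and a closed form $\alpha\in\Omega_{L/\CC}$ such that $f=\langle\partial,\alpha\rangle$.
\end{defn}

Fix a real-valued analytic function $f$ in an elementary field $L$, and a real primitive $F$ of $f$. For a function or a complex number $u$, put
\[
\eps(u)=e^{-u}\,\dd(e^u)-\dd u.
\]
This form is closed. By induction along the chain, $\Omega_{L/\CC}$ is spanned by $\dd x$ and the forms $\eps(u)$ with $u$ analytic and $u,e^u\in L$. Since $\langle\partial,\eps(u)\rangle=0$, we can choose a basis $\dd x,\eps(u_1),\dots,\eps(u_r)$ of $\Omega_{L/\CC}$ and write
\[
\dd f=f'\,\dd x+\sum_{j=1}^rf_j\,\eps(u_j),\qquad f_j\in L.
\]
After shrinking $I$, we assume that the $f_j$ have no poles. Let $F_j$ be a primitive of $f_j$. We define the following forms of $\Mer(I)$ over $\CC$:
\[
\alpha=f\,\dd x+\sum_{j=1}^rF_j\,\eps(u_j),\qquad \theta=\dd F-\alpha,\qquad
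\eta=\sum_{j=1}^r\eps(u_j)\wedge(\dd F_j-f_j\,\dd x).
\]
We have $\dd\alpha=\sum_jf_j\,\eps(u_j)\wedge\dd x+\sum_j\dd F_j\wedge\eps(u_j)=-\eta$, and so
\begin{equation}\label{eqn:dtheta}
\dd\theta=\eta.
\end{equation}

\begin{lem}\label{lem:eta}
If $\eta=0$, then every $F_j$ is algebraic over $L$ and the primitive of $f$ is abelian.
\end{lem}

\begin{proof}
The $\eps(u_j)$ are linearly independent. By Cartan's lemma, $\eta=0$ forces each $\dd F_j-f_j\,\dd x$ to lie in their span. Hence $F_j$ is algebraic over $L$, by Property~\ref{propr:kahler}. The field $L(F_1,\dots,F_r)$ is then elementary, and $\alpha$ is a closed form on it with $\langle\partial,\alpha\rangle=f$.
\end{proof}

\emph{From now until the end of Section~\ref{sec:structure}, we assume that $\eta\neq0$.}

\subsection{Relations among values of the primitive}

Let $(J_\nu)_{\nu\in\NN}$ list the intervals $[a,b]\subset I$ with rational endpoints $a<b$. Fix a countable field $k\subset\RR$ which contains $\pi$ and parameters for defining every $f|_{J_\nu}$ in $(\RR,\exp|_{[0,1]},\sin|_{[0,1]})$.

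We now work with differentials of \emph{numbers}, in $\Omega=\Omega_{\CC/k}=\CC\otimes_\RR\Omega_{\RR/k}$. If $h$ is analytic near $a\in\RR$, put
\[
\omega(h,a)=\dd\big(h(a)\big)-h'(a)\,\dd a\in\Omega.
\]
A derivation kills this form exactly when it satisfies the chain rule for $h$ at $a$.

Consider the functions
\begin{equation}\label{eqn:list}
x,\ f,\ F,\ u_j,\ e^{u_j},\ e^{-u_j},\ f_j,\ F_j\quad(1\leq j\leq r)\qquad\text{and all their derivatives.}
\end{equation}
Let $\Hcal$ be the countable family formed by their real and imaginary parts, together with $\exp$, $\sin$ and $\cos$ on $\RR$. We define two subspaces of $\Omega$:
\[
\Ecal=\operatorname{span}\{\eps(z)\mid z\in\CC\},\qquad
\Rcal=\operatorname{span}\{\omega(h,a)\mid h\in\Hcal,\ a\text{ in the domain of }h\}.
\]
Since $\exp,\sin,\cos\in\Hcal$, we have $\Ecal\subset\Rcal$.

The next result says that values of $F$ can only be related when a definite proportion of the arguments depend on the others. It fails for the logarithm, whose addition formula relates arbitrarily many independent arguments to a single dependent one.

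\begin{propo}\label{propo:rank}
Let $b_1,\dots,b_n\in I$, not necessarily distinct, and let $\delta$ be the dimension of the span of $\dd b_1,\dots,\dd b_n$ in $\Omega/\Rcal$. Suppose that
\[
\sum_{s=1}^n\mu_s\,\omega(F,b_s)\in\Ecal,\qquad\text{with }\mu_1,\dots,\mu_n\in\CC\setminus\{0\}.
\]
Then $\delta\leq r(n-\delta)$.
\end{propo}

\begin{proof}
Let $\Dcal$ be the space of $k$-derivations of $\CC$ which vanish on $\Rcal$, and let $C\subset\CC$ be the field of their common constants. Let $\Acal$ be the $C$-algebra generated by the functions \eqref{eqn:list}, and let $E$ be its fraction field. Then $\Acal$ is stable under $\partial$, and
\begin{equation}\label{eqn:chain}
D\big(h(b)\big)=h'(b)\,Db\qquad(D\in\Dcal,\ h\in\Acal,\ b\in I).
\end{equation}

\emph{Step 1: specialization.}
By \eqref{eqn:chain}, the functions of $\Acal$ take values in $C$ at rational points. A linear relation among continuous functions can be tested at those points. Hence elements of $\Acal$ which are linearly independent over $C$ remain so over $\CC$. In particular, a transcendence basis of $E$ over $C$ remains algebraically independent over $\CC$. So the identity \eqref{eqn:dtheta} and the condition $\eta\neq0$ hold already in $\bigwedge^2\Omega_{E/C}$.

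Let $a_1,\dots,a_q\in I$ have linearly independent differentials modulo $\Rcal$. We claim that the evaluation map
\begin{equation}\label{eqn:eval}
\Acal\otimes_C\dots\otimes_C\Acal\longrightarrow\CC,\qquad h_1\otimes\dots\otimes h_q\longmapsto h_1(a_1)\cdots h_q(a_q),
\end{equation}
is injective. By the preceding paragraph, its source embeds into the analytic functions on $I^q$. Choose $D_1,\dots,D_q\in\Dcal$ dual to $\dd a_1,\dots,\dd a_q$. For $H$ in the source, \eqref{eqn:chain} gives $D_s(H(a))=(\partial_sH)(a)$. The kernel of \eqref{eqn:eval} is therefore stable under partial derivatives. Each of its elements has zero Taylor series at $a$, and the claim follows.

\emph{Step 2: constant coefficients.}
In the rest of the proof, forms are taken in $\Omega_{\CC/C}$. For $b\in I$, put
\[
\theta_b=\omega(F,b)-\sum_{j=1}^rF_j(b)\,\eps(u_j(b)),\qquad
\eta_b=\sum_{j=1}^r\eps(u_j(b))\wedge\omega(F_j,b).
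\]
If $b\in C$, both forms vanish by \eqref{eqn:chain}. If $b\notin C$, then evaluation at $b$ embeds $E$ into $\CC$ by Step~1, and it sends $\theta$ and $\eta$ to $\theta_b$ and $\eta_b$. Thus $\dd\theta_b=\eta_b$ in both cases, and $\eta_b\neq0$ when $b\notin C$.

Every $D\in\Dcal$ kills $\theta_b$ and both factors of each term of $\eta_b$. Hence $\Lie_D\theta_b=0$. Similarly $\Lie_D\eps(z)=0$ for all $z\in\CC$. By hypothesis, there is a relation
\begin{equation}\label{eqn:relation}
\sum_{s=1}^n\mu_s\,\theta_{b_s}+\sum_{l=1}^{n'}\rho_l\,\eps(z_l)=0.
\end{equation}
By Property~\ref{propr:lie}, the space of all $(\mu,\rho)\in\CC^{n+n'}$ which satisfy \eqref{eqn:relation} is stable under each $D\in\Dcal$, acting on coordinates. Take its basis in reduced echelon form. Applying $D$ to a basis vector gives a solution which vanishes in all pivot positions, hence gives zero. So this basis has entries in $C$. Since $C$ is infinite, we can choose the relation \eqref{eqn:relation} with all coefficients in $C$ and all $\mu_s\neq0$. Applying $\dd$, we obtain
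\begin{equation}\label{eqn:etasum}
\sum_{s=1}^n\mu_s\,\eta_{b_s}=0.
\end{equation}

\emph{Step 3: comparison of ranks.}
Renumber so that $\dd b_1,\dots,\dd b_\delta$ are independent modulo $\Rcal$. For $s\leq\delta$, let $V_s\subset\Omega_{\CC/C}$ be spanned by the $\dd(h(b_s))$ with $h\in\Acal$. By the injectivity of \eqref{eqn:eval} and Property~\ref{propr:kahler}, the sum of the $V_s$ is direct. Each $\eta_{b_s}$ with $s\leq\delta$ is a non-zero element of $\bigwedge^2V_s$. By Property~\ref{propr:rank}, the sum of the first $\delta$ terms of \eqref{eqn:etasum} has rank at least $\delta$. Each of the other $n-\delta$ terms has rank at most $r$, which gives the inequality.
\end{proof}

\subsection{Generic loops}

Put $m=r+2$.

\begin{lem}\label{lem:generic}
There are $1$-periodic analytic functions $\gamma_{\nu,i}$ from $\RR$ to the interior of $J_\nu$, for $\nu\in\NN$ and $1\leq i\leq m$, such that the forms
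\begin{equation}\label{eqn:gammaforms}
\omega\big(\gamma_{\nu,i}^{(\ell)},a\big)\qquad(\nu\in\NN,\ 1\leq i\leq m,\ \ell\geq0,\ a\in[0,1))
\end{equation}
are linearly independent modulo $\Rcal$.
\end{lem}

\begin{proof}
Consider the functions $\cos2\pi nx$ for $n\geq0$ and $\sin2\pi nx$ for $n\geq1$. List all triples $(\nu,i,\varphi)$, with $\varphi$ one of these functions, as $(\nu_j,i_j,\varphi_j)_{j\geq1}$. Let $n_j$ be the frequency of $\varphi_j$. Let $Q$ be the compact space of real sequences $c$ with $|c_j|\leq2^{-n_j^2-3}|J_{\nu_j}|$, equipped with the product of the uniform probability measures. For $c\in Q$, put
\[
\gamma_{\nu,i}=(\text{midpoint of }J_\nu)+\sum_{j:\ (\nu_j,i_j)=(\nu,i)}c_j\varphi_j.
\]
These functions are entire and $1$-periodic, and they map $\RR$ into the interior of $J_\nu$. Let $\gamma_{\nu,i,N}$ be obtained by omitting the terms with $j\leq N$. Let $\Hcal_N$ consist of $\Hcal$, the functions $\gamma_{\nu,i,N}$ and all their derivatives. Define $\Rcal_N\supset\Rcal$ from $\Hcal_N$ as $\Rcal$ was defined from $\Hcal$.

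We claim that, for almost every $c\in Q$ and every $N$, the forms $\dd c_1,\dots,\dd c_N$ are linearly independent modulo $\Rcal_N$. Suppose that they are dependent. Taking real or imaginary parts, we get a relation with real coefficients
\[
\sum_{j=1}^N\lambda_j\,\dd c_j=\sum_{s=1}^{n}\mu_s\,\omega(h_s,y_s),\qquad\lambda\neq0,\quad h_s\in\Hcal_N.
\]
Let $\xi=(c_1,\dots,c_N,\ y_1,\dots,y_n,\ h_1(y_1),\dots,h_n(y_n))$, a point of $\RR^{N+2n}$ with coordinates $(X,Y,Z)$. By Property~\ref{propr:kahler}, the vector $(\lambda,0,0)$ is a linear combination of gradients at $\xi$ of functions vanishing at $\xi$. Each of these functions is either a polynomial over $k$ or one of the $Z_s-h_s(Y_s)$. Keep a subfamily $G$ whose gradients at $\xi$ form a basis of their span. Then $\xi$ lies on the manifold of regular zeros of $G$, and it is a critical point of the projection of this manifold to the $X$-space.

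There are only countably many choices for $N$, for the names of the $h_s$, and for $G$. Fix one of them. The triples $(c,Y,Z)$ which give such a critical point form a locally closed subset of $Q\times\RR^{2n}$. Its image in $Q$ is $\sigma$-compact, hence measurable. The system $G$ depends only on $(c_j)_{j>N}$. Once these coordinates are fixed, the possible values of $(c_1,\dots,c_N)$ form a null set, by Sard's theorem. The claim follows from Fubini's theorem.

Fix $c$ as in the claim. Since $\pi\in k$, all the forms $\omega(\varphi_j^{(\ell)},a)$ lie in $\Rcal$. Therefore
\[
\omega\big(\gamma_{\nu,i}^{(\ell)},a\big)\equiv\sum_{j\leq N:\ (\nu_j,i_j)=(\nu,i)}\varphi_j^{(\ell)}(a)\,\dd c_j\pmod{\Rcal_N}.
\]
Trigonometric polynomials can have arbitrary finite jets at finitely many points of $[0,1)$. Hence any finitely many of the forms \eqref{eqn:gammaforms} are independent modulo $\Rcal_N$ for large $N$, and so they are independent modulo $\Rcal$.
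\end{proof}

We fix such functions, and define the $1$-periodic analytic functions
\[
w_\nu=\sum_{i=1}^mF\circ\gamma_{\nu,i}.
\]

\begin{thm}\label{thm:independence}
The forms \eqref{eqn:gammaforms} and the forms $\omega(w_\nu,a)$, for $\nu\in\NN$ and $a\in[0,1)$, are together linearly independent modulo $\Ecal$.
\end{thm}

\begin{proof}
For $p=(\nu,a)$, put $b_{p,i}=\gamma_{\nu,i}(a)$ and $\Theta_p=\sum_{i=1}^m\omega(F,b_{p,i})$. Then
\[
\omega(w_\nu,a)=\Theta_p+\sum_{i=1}^mf(b_{p,i})\,\omega(\gamma_{\nu,i},a),
\]
so we may replace $\omega(w_\nu,a)$ by $\Theta_p$ in the statement. Consider a non-trivial relation modulo $\Ecal$. Since $\Theta_p\in\Rcal$ and $\Ecal\subset\Rcal$, Lemma~\ref{lem:generic} shows that the forms \eqref{eqn:gammaforms} do not occur in it. Thus the relation reads $\sum_{p\in P}\mu_p\Theta_p\in\Ecal$, with $P$ finite and non-empty and all $\mu_p\neq0$.

We apply Proposition~\ref{propo:rank} to the $n=m|P|$ numbers $b_{p,i}$. The $n$ forms $\dd b_{p,i}-\gamma_{\nu,i}'(a)\,\dd a$ are independent modulo $\Rcal$, and they involve at most $|P|$ forms $\dd a$. Hence $n-\delta\leq|P|$. It follows that
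\[
(r+1)|P|\leq\delta\leq r(n-\delta)\leq r|P|,
\]
a contradiction.
\end{proof}

\section{Deformations of the Puiseux field and patching}\label{sec:structure}

We now turn Theorem~\ref{thm:independence} into automorphisms of a non-archimedean field, and use them to build the structure $\Mcal$.

\subsection{Preliminaries about model completeness}

Let $K=\bigcup_{n\geq1}\RR((t^{1/n}))$, ordered so that $t$ is a positive infinitesimal. The \emph{standard part} $\st x$ of a finite element $x$ is its constant term. A function $h$ which is analytic near $a\in\RR$ extends to the elements of standard part $a$ by
\[
h(a+\zeta)=\sum_{\ell\geq0}h^{(\ell)}(a)\,\zeta^\ell/\ell!.
\]
The complex exponential extends in the same way to the finite elements of $K[\sqrt{-1}]$. We use three known results. In them, structures on $\RR$ have a constant for each real number.

\begin{thm}[{\cite{vdD86}, \cite[\S2]{DMM94}}]\label{thm:an}
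The structure $\Ran$ is o-minimal and polynomially bounded, with field of exponents $\QQ$. With the above interpretation, $K$ is an elementary extension of $\Ran$.
\end{thm}

\begin{thm}[Gabrielov \cite{Gab96}]\label{thm:gabrielov}
Consider a family of functions, each of them the restriction to a compact interval of a real function analytic near that interval. If the family is closed under differentiation, then the expansion of the real field by it is model complete.
\end{thm}

\begin{thm}[{van den Dries--Speissegger \cite[Theorem~B]{DS00}}]\label{thm:DS}
Let $T$ be the theory of a polynomially bounded o-minimal expansion of $(\RR,\exp|_{[0,1]})$ with field of exponents $\QQ$. Then $T\cup\Th(\RR,\exp|_{[0,1]},\exp)$ is complete and o-minimal. It eliminates quantifiers after adding symbols for $\log$ and for the definable functions of $T$.
\end{thm}

If $T$ is model complete, the added symbols have existentially definable graphs. So the theory in Theorem~\ref{thm:DS} is then model complete as well.

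\subsection{Deformations with prescribed defects}

A \emph{deformation} is a $k$-algebra homomorphism $\sigma:\RR\to\RR[[t]]$ such that $\sigma(a)\equiv a\pmod t$ for all $a$. We extend it to $K$ by $\sigma(\sum_qa_qt^q)=\sum_q\sigma(a_q)t^q$, and to $K[\sqrt{-1}]$ by fixing $\sqrt{-1}$. The extension preserves leading terms, so it is $t$-adically continuous and, by successive approximation, surjective. It is thus an automorphism of the ordered field $K$ which preserves standard parts.

We call $\sigma$ \emph{exponential} if $\sigma(e^z)=e^{\sigma(z)}$ for all $z\in\CC$. By continuity, this identity then holds for all finite $z\in K[\sqrt{-1}]$. Hence exponential deformations are stable under composition, and they commute with $\exp|_{[0,1]}$ and $\sin|_{[0,1]}$.

\begin{lem}\label{lem:deformation}
Let $(h_\lambda,a_\lambda)_{\lambda\in\Lambda}$ be a family in which $h_\lambda$ is real analytic near $a_\lambda\in\RR$. Assume that the forms $\omega(h_\lambda,a_\lambda)$ are linearly independent modulo $\Ecal$. Then, for any real numbers $(c_\lambda)$, there is an exponential deformation $\sigma$ such that
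\[
\sigma\big(h_\lambda(a_\lambda)\big)=h_\lambda\big(\sigma(a_\lambda)\big)+c_\lambda t\qquad\text{for all }\lambda\in\Lambda.
\]
\end{lem}

\begin{proof}
We construct exponential deformations $\sigma_n$ which satisfy the equations modulo $t^n$, starting with the identity for $n=1$. Given $\sigma_n$, define $\rho_\lambda\in\RR$ by
\[
\sigma_n\big(h_\lambda(a_\lambda)\big)-h_\lambda\big(\sigma_n(a_\lambda)\big)-c_\lambda t\equiv\rho_\lambda t^n\pmod{t^{n+1}}.
\]
By hypothesis, some $k$-derivation $D$ of $\CC$ vanishes on $\Ecal$ and takes the value $-\rho_\lambda$ on each $\omega(h_\lambda,a_\lambda)$. The derivation $z\mapsto\overline{D\bar z}$ has the same properties. Averaging the two, we may assume that $D(\RR)\subset\RR$.

The map $\Phi(z)=\sum_jD^j(z)X^j/j!$ is a ring homomorphism $\CC\to\CC[[X]]$ with $\Phi\circ D=\partial_X\circ\Phi$. Since $D(e^z)=e^zDz$, both $\Phi(e^z)$ and $e^{\Phi(z)}$ solve $\partial_XY=(\partial_X\Phi(z))\,Y$ with $Y(0)=e^z$. They are therefore equal, and substituting $X=t^n$ gives an exponential deformation $\tau$.

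Put $\sigma_{n+1}=\tau\circ\sigma_n$. For $a\in\RR$ we have $\sigma_{n+1}(a)\equiv\sigma_n(a)+t^nDa\pmod{t^{n+1}}$. So the coefficient $\rho_\lambda$ is replaced by $\rho_\lambda+\langle D,\omega(h_\lambda,a_\lambda)\rangle=0$. The sequence $(\sigma_n)$ converges $t$-adically, and its limit is the required deformation.
\end{proof}

Let $\Bcal$ be the family of the restrictions to $[0,1]$ of
\[
\exp,\quad\sin,\quad\gamma_{\nu,i},\quad w_\nu',\qquad\text{and all their derivatives.}
\]
The functions $w_\nu$ themselves are not included. In their place we define
\[
W_\nu(x)=w_\nu(x)+t\,(x-\st x)\qquad(x\in K,\ 0\leq x\leq1),
\]
and $W_\nu=0$ elsewhere. The map $\st$ is locally constant for the order topology of $K$. Hence $W_\nu$ is differentiable on $[0,1]$, and
\begin{equation}\label{eqn:witness}
W_\nu'=\sum_{i=1}^mf(\gamma_{\nu,i})\,\gamma_{\nu,i}'+t,\qquad W_\nu(0)=W_\nu(1),\qquad\gamma_{\nu,i}(0)=\gamma_{\nu,i}(1).
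\end{equation}

A \emph{gap} is an interval $U=(p,q)$ with rational endpoints $0<p<q<1$. Put $A_U=[0,p]\cup[q,1]$. Let $s_U$ be the semi-algebraic function equal to $x$ on $[0,p]$, to $x-1$ on $[q,1]$, and to $0$ elsewhere. We define
\[
V_{\nu,U}=(W_\nu-t\,s_U)|_{A_U},\qquad \RR_U=\big(\RR,\Bcal,(w_\nu|_{A_U})_{\nu\in\NN}\big).
\]
Theorem~\ref{thm:gabrielov} shows that $\RR_U$ is model complete. To apply it, split each $w_\nu|_{A_U}$ into its restrictions to $[0,p]$ and $[q,1]$, and add the derivatives of these. The derivatives are restrictions of members of $\Bcal$, so the existentially definable sets do not change.

\begin{propo}\label{propo:local}
For every gap $U$, the structure $\big(K,\Bcal,(V_{\nu,U})_\nu\big)$ is a model of $\Th(\RR_U)$, for a suitable interpretation of the real constants.
\end{propo}

\begin{proof}
By Theorem~\ref{thm:independence} and Lemma~\ref{lem:deformation}, there is an exponential deformation $\sigma$ such that
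\[
\sigma\big(\gamma_{\nu,i}^{(\ell)}(a)\big)=\gamma_{\nu,i}^{(\ell)}(\sigma a),\qquad
\sigma\big(w_\nu(a)\big)=w_\nu(\sigma a)-t\,s_U(a)
\]
for all $\nu,i,\ell$ and all real $a\in[0,1)$. These equations also hold for $a=1$, by periodicity and because $s_U(0)=s_U(1)$.

By Taylor expansion, $\sigma$ commutes with each $\gamma_{\nu,i}$ on the interval $[0,1]$ of $K$. So $\sigma$ is an automorphism of $\big(K,\exp|_{[0,1]},\sin|_{[0,1]},(\gamma_{\nu,i}|_{[0,1]})\big)$ which fixes $k$. Since $w_\nu'=\sum_if(\gamma_{\nu,i})\gamma_{\nu,i}'$, every member of $\Bcal$ is definable in this structure with parameters in $k$. Hence $\sigma$ commutes with all of $\Bcal$.

Let $x=a+\zeta$ be a point of $A_U$ in $K$, with $a=\st x$. Then $s_U(x)-s_U(a)=\zeta$, and so $V_{\nu,U}(x)=w_\nu(x)-t\,s_U(a)$. As $\st(\sigma x)=a$, we get
\begin{align*}
\sigma\big(w_\nu(x)\big)
&=\sum_{\ell\geq0}\sigma\big(w_\nu^{(\ell)}(a)\big)\frac{(\sigma\zeta)^\ell}{\ell!}
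=\sum_{\ell\geq0}w_\nu^{(\ell)}(\sigma a)\frac{(\sigma\zeta)^\ell}{\ell!}-t\,s_U(a)\\
&=w_\nu(\sigma x)-t\,s_U(a)=V_{\nu,U}(\sigma x).
\end{align*}
Thus $\sigma$ is an isomorphism from $\big(K,\Bcal,(w_\nu|_{A_U})_\nu\big)$ onto $\big(K,\Bcal,(V_{\nu,U})_\nu\big)$. The former is an elementary extension of $\RR_U$ by Theorem~\ref{thm:an}. It remains to interpret each real constant $c$ as $\sigma(c)$.
\end{proof}

\subsection{Construction of the o-minimal field}

Let $\Kcal=\big(K,\Bcal,(W_\nu)_\nu\big)$. Consider its elementary diagram and the theory $\Th(\RR,\exp|_{[0,1]},\exp)$. Their common language is that of $(\RR,\exp|_{[0,1]})$, and both contain the complete theory of this structure. By Robinson's joint consistency theorem, they have a common model
\[
\Mcal=\big(M,\exp,\Bcal,(W_\nu)_\nu\big).
\]
For each gap $U$, define $V_{\nu,U}$ on $M$ by the same formula as on $K$, and put
\[
\Mcal_U=\big(M,\exp,\Bcal,(V_{\nu,U})_\nu\big).
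\]
By Proposition~\ref{propo:local}, and by Theorem~\ref{thm:DS} applied to $T=\Th(\RR_U)$, the structure $\Mcal_U$ is o-minimal and all its definable sets are existentially definable.

\begin{lem}\label{lem:patching}
The structure $\Mcal$ is o-minimal.
\end{lem}

\begin{proof}
Let $X\subset M^n$ be existentially definable in $\Mcal$. Introducing variables for subterms, we may define it by a formula
\[
\exists y\,\exists z\,\exists v\ \Big(\psi(x,y,z,v)\wedge\bigwedge_{j=1}^Nz_j=W_{\nu_j}(y_j)\Big),
\]
where $\psi$ is quantifier-free and does not involve the $W_\nu$. Choose pairwise disjoint gaps $U_0,\dots,U_N$. Let $X_l$ be defined by the same formula, with the extra condition $y_1,\dots,y_N\notin U_l$ inside the quantifiers. Any $N$ points miss one of the $N+1$ gaps, so
\begin{equation}\label{eqn:union}
X=X_0\cup\dots\cup X_N.
\end{equation}

Outside $U_l$ we have $W_\nu=V_{\nu,U_l}+t\,s_{U_l}$. Hence $X_l$ is definable in $\Mcal_{U_l}$, and its complement is existentially definable there. The graphs of the $V_{\nu,U_l}$ are quantifier-free definable in $\Mcal$, so this complement is also existentially definable in $\Mcal$. By \eqref{eqn:union}, the same holds for the complement of $X$.

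It follows, by induction on formulas, that every definable set of $\Mcal$ is existentially definable. For $n=1$, the decomposition \eqref{eqn:union} then writes each definable set as a finite union of sets definable in o-minimal structures on $M$.
\end{proof}

\begin{thm}\label{thm:eta}
If $\eta\neq0$, then $\Mcal$ and $I$ satisfy the conclusion of Theorem~\ref{thm:general}.
\end{thm}

\begin{proof}
The structure $\Mcal$ is o-minimal by Lemma~\ref{lem:patching}. It expands an elementary extension of $(\RR,\exp|_{[0,1]},\sin|_{[0,1]})$, which gives (1).

Suppose that a definably complete expansion of an elementary extension of $\Mcal$ defines a function $G$ on $J_\nu$ with $G'=f$. The statements \eqref{eqn:witness} are first-order and hold in $\Kcal$, so they hold in this expansion. The same is true of the fact that $\gamma_{\nu,i}$ maps $[0,1]$ into the interior of $J_\nu$. By the chain rule, the definable function
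\[
H=W_\nu-\sum_{i=1}^mG\circ\gamma_{\nu,i}
\]
satisfies $H'=t>0$ on $[0,1]$, while $H(0)=H(1)$. This contradicts Rolle's theorem and proves (2).
\end{proof}

By Lemma~\ref{lem:eta}, $\eta\neq0$ whenever the primitive of $f$ is not abelian. Theorem~\ref{thm:general} is therefore proved.

\section{Some examples of non-integrable functions}\label{sec:examples}

By Lemma~\ref{lem:eta}, Theorem~\ref{thm:eta} applies as soon as one of the $F_j$ is transcendental over $L$. We check this in two classical cases. In both of them $r=1$, so three loops are used for each interval.

\subsection{A basic example: the error function}

\begin{ex}\label{ex:gauss}
Let $I=\RR$, $f=e^{-x^2}$ and $L=\CC(x,f)$. With $u_1=-x^2$, the forms $\dd x$ and $\eps(u_1)$ are a basis of $\Omega_{L/\CC}$, and
\[
\dd f=f'\,\dd x+f\,\eps(u_1).
\]
Thus $f_1=f$ has no poles, and we can take $F_1=F$. By Liouville's theorem $F$ is not elementary, so it is transcendental over $L$. Hence $\eta\neq0$.

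On a bounded interval with rational endpoints, $f(x)=\exp|_{[0,1]}(x^2/n)^{-n}$ for a large integer $n$. So the natural extension of $f$ agrees there with the function $\exp(-x^2)$ of $\Mcal$. Theorem~\ref{thm:eta} now gives Theorem~\ref{thm:gauss}.
\end{ex}

The same computation, with $u_1=x$, applies to the exponential integral, that is, to $f=e^x/x$ on $(0,\infty)$.

\subsection{The dilogarithm and semi-algebraic volumes}

\begin{ex}\label{ex:dilog}
Let $I=(0,1)$ and $f=-\log(1-x)/x$, so that $F=\Li_2$. Take $u_1=\log(1-x)$ and $L=\CC(x,u_1)$. Then
\[
\eps(u_1)=-\frac{\dd x}{1-x}-\dd u_1,\qquad \dd f=f'\,\dd x+\frac1x\,\eps(u_1).
\]
Thus $F_1=\log x$. It is transcendental over $L$, because it has infinite monodromy around $0$ while the elements of $L$ are meromorphic at $0$. Hence $\eta\neq0$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $\Mcal$ be given by Theorem~\ref{thm:eta} for the function $f$ of Example~\ref{ex:dilog}. Suppose that $\mu$ exists in some $\Ncal$. For $0<a<1$ and $0\leq b\leq1$ in $N$, put
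\[
G(a,b)=\mu\Big(\Big\{(x,y,z)\ \Big|\ 0<x\leq a,\ 0<y\leq b,\ 0<z\leq\frac1{1-xy}\Big\}\Big).
\]
This function is definable in $\Ncal$. Fix $0<a_1<a_2<1$ and let
\[
g(b)=\frac{G(a_2,b)-G(a_1,b)}{a_2-a_1},
\]
so that $g(0)=0$. For $b_1<b_2$, the part of the solid above $(a_1,a_2]\times(b_1,b_2]$ lies between two boxes. Since $\mu$ is additive and non-negative,
\[
\frac1{1-a_1b_1}\leq\frac{g(b_2)-g(b_1)}{b_2-b_1}\leq\frac1{1-a_2b_2}.
\]
Thus $g$ is continuous, and its right Dini derivatives at $b$ lie between the derivatives of the definable functions $-\log(1-a_1b)/a_1$ and $-\log(1-a_2b)/a_2$. The mean value inequality on $[0,1]$ gives
\[
f(a_1)\leq\frac{G(a_2,1)-G(a_1,1)}{a_2-a_1}\leq f(a_2).
\]
As $f$ is continuous, $G(\cdot,1)$ is a definable primitive of $f$ on $(0,1)$. This contradicts Theorem~\ref{thm:eta}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection*{Transfer from the reals}
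The obstruction is expressed by a single sentence in five unary function symbols. It says that $f$ is continuous, that $\gamma_1,\gamma_2,\gamma_3,W$ are differentiable on $[0,1]$ and each take equal values at $0$ and $1$, and that $W'>\sum_if(\gamma_i)\gamma_i'$ on $[0,1]$. This sentence is false under every interpretation over $\RR$, and true in the structure of Theorem~\ref{thm:gauss}. The failure of transfer is a global one: for every gap $U$, the structure $\Mcal_U$ is elementarily equivalent to a reduct of $\RR_{\mathrm{an},\exp}$.

\subsection*{Abelian primitives}
We do not prove a converse to Theorem~\ref{thm:general}. Our method gives no obstruction for the logarithm or for elliptic integrals, where $\eta=0$. In particular, it says nothing about the other question of \cite{FS08}, on adjoining an exponential function.

\subsection*{Infinitesimal intervals}
Theorem~\ref{thm:gauss} excludes a primitive of $e^{-x^2}$ on every interval which contains two rational numbers. Our loops have non-infinitesimal size, and we make no claim about primitives on infinitesimal intervals.

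\end{document}
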